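\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{plain}
\newtheorem*{maina}{Theorem A}
\newtheorem*{mainb}{Theorem B}
\newtheorem*{mainc}{Theorem C}
\newtheorem*{maind}{Theorem D}
\newcommand{\K}{\mathrm{(K)}}
\newcommand{\m}{\mathfrak m}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\on}{\ \mathrm{on}\ }
\newcommand{\Aff}{\mathbf A}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\ZZ}{\mathbf Z}
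\newcommand{\OO}{\mathcal O}
\title[Local rings with the Koh property]{Characterizing the local rings with the Koh property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We characterize the Noetherian local rings over which every module-finite extension of finite projective dimension splits. The property is automatic in depth zero and in residue characteristic zero. In all other cases it is equivalent to the splitting of every finite algebra that carries a weight, a condition on idempotents alone. For Gorenstein curves it is therefore equivalent to weak normality at every prime, which settles the converse left open by V\'elez. We also decide the question for all other curves and for $F$-finite Gorenstein rings of any dimension. A normal ring has the property exactly when it is a splinter, and over a normal ring it suffices to test domains of projective dimension one.
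\end{abstract}
\maketitle

\section{Introduction}
Let $(R,\m,k)$ be a Noetherian local ring. A commutative $R$-algebra $T$ \emph{splits} if there is an $R$-linear map $T\to R$ sending $1$ to $1$. The ring $R$ is a \emph{splinter} if all its module-finite extensions split, as happens when $R$ is regular \cite{Andre}. Koh proposed replacing regularity of the base by finite projective dimension of the extension \cite{Koh}. Following \cite{V26}, we write $\K$ for the \emph{Koh property}:
\[
 R\subseteq S\text{ module-finite and }\pd_RS<\infty
 \quad\Longrightarrow\quad S\text{ splits.}
\]
A trace argument gives $\K$ in residue characteristic zero, and the Auslander--Buchsbaum formula gives it in depth zero \cite[Section~1]{V26}.

Counterexamples in positive and mixed characteristic are due to V\'elez and to V\'elez and Fl\'orez \cite{Velez,VF}. The closest earlier work is \cite{V26}. Its main theorem says that a weakly normal one-dimensional Gorenstein local ring of residue characteristic $p>0$ has $\K$, and that the converse holds if $p=2$ and $2$ is zero or a nonzerodivisor. The other cases of the converse are left open there. In higher dimension that paper treats particular families of rings and of extensions. Here we give a criterion for every local ring.

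A \emph{weight} of degree $r\ge1$ on a module-finite $R$-algebra $T$ assigns an integer $w(e)\ge0$ to every idempotent $e\in T\otimes_RR'$, for every local $R$-algebra $R'$, so that
\[
 w(1)=r,\qquad w(e+e')=w(e)+w(e')\quad\text{if }ee'=0,
\]
and so that $w(e)$ is unchanged by every $R$-algebra map $R'\to R''$. The maps between these rings need not be local. We call $T$ \emph{weighted} if it has a weight. The notion is modeled on Deligne's \emph{pond\'eration} \cite[\S6.2]{SGA}. Nonzero finite free algebras and finite universal homeomorphisms are weighted.

\begin{maina}
Let $R$ be a Noetherian local ring of positive depth and residue characteristic $p>0$. The following conditions are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $R$ has $\K$.
\item Every module-finite extension $R\subseteq S$ with $\pd_RS\le1$ splits.
\item Every weighted module-finite $R$-algebra splits.
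\end{enumerate}
They imply that $R$ is weakly normal, and that $R$ is $F$-pure if $p=0$ in $R$.
\end{maina}

No excellence, Cohen--Macaulay or dimension hypothesis is imposed, and $p$ may be a zerodivisor. The main implication is (ii)$\Rightarrow$(iii). After a finite free base change and a universal homeomorphism, a multiple of a weight is the multiplicity function of a perfect complex (Proposition~\ref{class}). Such a complex yields an algebra of projective dimension at most one (Proposition~\ref{realize}). The universal homeomorphism is then undone by adjoining roots of monic polynomials and completing at $p$ (Proposition~\ref{awn}).

The next three results evaluate the criterion. The first completes the one-dimensional theory.

\begin{mainb}
Let $R$ be a one-dimensional Cohen--Macaulay local ring of residue characteristic $p>0$. Then $R$ has $\K$ if and only if it is seminormal and the residue fields of its normalization at the maximal ideals are separable over $k$. If $R$ is Gorenstein, $\K$ is equivalent to weak normality.
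\end{mainb}

The sufficiency in both assertions comes from \cite{V26}. Our contribution is the necessity. Without the Gorenstein hypothesis, weak normality does not imply $\K$ (Example~\ref{curves}).

For an $F$-finite $F$-pure local ring, the \emph{splitting prime} $\mathcal P$ of Aberbach and Enescu \cite{AE} is the largest proper ideal such that $\phi(F^e_*\mathcal P)\subseteq\mathcal P$ for all $e\ge1$ and all $\phi\in\Hom_R(F^e_*R,R)$. It is a prime ideal.

\begin{mainc}
An $F$-finite Gorenstein local ring of characteristic $p>0$ and positive dimension has $\K$ if and only if it is $F$-pure and its splitting prime has height at most one.
\end{mainc}

Thus the equivalence of $\K$ with $F$-purity stops at dimension one. For example, $\mathbf F_p[[x,y,z]]/(xyz)$ fails $\K$ for every $p$.

Over a normal base, finite projective dimension gives no help with splitting. For this case we have a stronger statement with an independent, elementary proof.

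\begin{maind}
Let $R$ be a normal local domain and $R\subseteq T$ a module-finite extension of domains. There is a module-finite extension of domains $R\subseteq S$ with $\pd_RS\le1$ such that linear functionals on $S$ and on $T$ take the same set of values at $1$. In particular, $R$ has $\K$ if and only if it is a splinter.
\end{maind}

Sections~\ref{weights}--\ref{perfect} prove Theorem A. Theorems B and C are proved in Section~\ref{applications}, and Theorem D in Section~\ref{normal}.

\subsection*{Notation}
A \emph{regular} element is a nonzerodivisor. We write $Q=Q(R)$ for the total quotient ring and $M_Q=M\otimes_RQ$. The \emph{evaluation ideal} of a module-finite algebra is
\[
 J(T/R)=\{\phi(1):\phi\in\Hom_R(T,R)\}.
\]
It commutes with flat base change and equals $R$ exactly when $T$ splits. Let $E$ be the injective hull of $k$. The Matlis dual of $E\to E\otimes_RT$ is evaluation $\Hom_R(T,\widehat R)\to\widehat R$, so $T$ splits exactly when $E\to E\otimes_RT$ is injective.

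We call a ring map a universal homeomorphism if it induces one on spectra. A reduced Noetherian ring is \emph{weakly normal} if no proper module-finite extension inside its total quotient ring is a universal homeomorphism. It is \emph{seminormal} if it contains every fraction whose square and cube it contains.

We write $K(X\on Z)$ for the nonconnective $K$-theory of perfect complexes on $X$ supported on a closed subset $Z$ \cite{TT}, and $K(P\on Z)$ when $X=\Spec P$. Two facts about these complexes will be used repeatedly. Let $P$ be a polynomial ring in finitely many variables over a Noetherian ring $A$.
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item A complex of $P$-modules is perfect over $A$ if and only if it is perfect over $P$ and its support is finite over $A$. One direction follows from the Koszul resolution of the diagonal, and the other from flatness of $P$. Hence these complexes are preserved by restriction of scalars along $A$-algebra maps of polynomial rings.
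\item For an ideal $I\subseteq P$, the part of $D^b(\operatorname{mod}P)$ supported on $V(I)$ is the filtered colimit of the categories $D^b(\operatorname{mod}P/I^l)$. This is a consequence of the Artin--Rees lemma \cite[\S1.15]{Keller}.
\end{enumerate}

\section{Weights and the generic norm}\label{weights}
Let $T$ be a module-finite algebra over a Noetherian ring $A$, with module generators $s_1,\ldots,s_a$. We say that $T$ has \emph{integral norm} if $T\otimes_AQ(A)$ is free of some rank $r\ge1$ over $Q(A)$ and the form
\[
 D(\lambda_1,\ldots,\lambda_a)
 =\det\Bigl(\sum_i\lambda_is_i\Bigm|T\otimes_AQ(A)\Bigr)
\]
has coefficients in $A$. This does not depend on the generators. Part (iii) of the next lemma is a several-variable form of the determinant calculation in \cite[Proposition~2.2]{V26}.

\begin{lemma}\label{norm}
Let $T$ and $T'$ be module-finite $R$-algebras.
\begin{enumerate}[label=\textup{(\roman*)}]
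\item If $T$ is weighted and $T\to T'$ is a universal homeomorphism of $R$-algebras, then $T'$ is weighted.
\item If $T$ has integral norm, it is weighted.
\item If $R\subseteq T$ and $\pd_RT<\infty$, then $T$ has integral norm.
\end{enumerate}
\end{lemma}
\begin{proof}
A universal homeomorphism identifies idempotents after every base change. This proves (i).

For (ii), a relation $\sum c_is_i=0$ with $c\in R^a$ gives the polynomial identity $D(\lambda+\mu c)=D(\lambda)$ over $Q$, hence over $R$. These relations generate all relations after base change. Thus $D$ defines a function $\nu:T\otimes_RR'\to R'$ for every $R$-algebra $R'$. It is natural in $R'$, homogeneous of degree $r$ and multiplicative, with $\nu(1)=1$, because the corresponding identities can be checked over $Q$.

Let $R'$ be local and let $e\in T\otimes_RR'$ be idempotent. The polynomial $h(\lambda)=\nu(1-e+\lambda e)$ satisfies $h(\lambda\mu)=h(\lambda)h(\mu)$ and $h(1)=1$. Its coefficients are therefore orthogonal idempotents with sum $1$, and $h=\lambda^{w(e)}$ for an integer $w(e)\ge0$. Multiplicativity of $\nu$ gives additivity of $w$, and homogeneity gives $w(1)=r$.

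For (iii), let $F_\bullet$ be a finite free resolution of $T$. By Auslander--Buchsbaum, $T_Q$ is projective over the semilocal ring $Q$. Its rank is the constant $\sum(-1)^j\operatorname{rank}F_j$, so it is free, and it is nonzero. Lift multiplication by $s_i$ to endomorphisms $f_{ij}$ of $F_j$ forming a chain map. Since the resolution splits over $Q$,
\[
 \det\Bigl(1-z\sum_i\lambda_is_i\Bigm|T_Q\Bigr)
 =\prod_j\det\Bigl(1-z\sum_i\lambda_if_{ij}\Bigr)^{(-1)^j}
 \in R[\lambda][[z]].
\]
The coefficient of $z^r$ is $(-1)^rD$.
\end{proof}

\section{Realizing a perfect class by an extension}\label{construction}
Put $P=R[t_1,\ldots,t_n]$. Let $T=P/I$ be module-finite over $R$, and put $Z=V(I)$. Let $V$ be a $P_Q$-module supported on $Z_Q$ that is finite projective over $Q$. By (P1) it has a class in $K_0(P_Q\on Z_Q)$. We say that $[V]$ \emph{extends} if it comes from $K_0(P\on Z)$.

\begin{proposition}[Realization]\label{realize}
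Let $\mathfrak a\supseteq IP_Q$ be an ideal of $P_Q$ such that $\mathfrak a/\mathfrak a^2$ is generated by $n$ elements and $Q\to L=P_Q/\mathfrak a$ is injective. Let $V$ be a finite $L$-module, projective over $Q$, containing an element with zero annihilator in $L$. If $[V]$ extends, there is a module-finite extension $R\subseteq S$ with
\[
 \pd_RS\le1,\qquad J(S/R)\subseteq J(T/R).
\]
\end{proposition}

We first construct a module.

\begin{lemma}\label{module}
If $[V]$ extends, there is a $P$-module $M$, finite over $R$, with $\pd_RM\le1$ and $M_Q\simeq V$.
\end{lemma}
\begin{proof}
A perfect complex with prescribed support on an open subset of a Noetherian scheme extends, with that support, exactly when its class in $K_0$ with supports extends \cite[Proposition~5.2.2]{TT}. Apply this to $\Spec P[1/s]$ for a sufficiently divisible regular $s\in R$. We obtain a perfect complex $N$ supported on $Z$ with $N_Q\simeq V$.

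By (P2), $N$ is represented by a bounded complex of finite $P/I^l$-modules for some $l$. The ring $P/I^l$ is a quotient of a finite free $R$-algebra $C_0=P/(f_1(t_1),\ldots,f_n(t_n))$ with the $f_i$ monic. Resolve $N$ by finite free $C_0$-modules and truncate far to the left. Since $N$ is perfect over $R$, the result is a complex of $C_0$-modules that are finite projective over $R$. Say that it lies in homological degrees $[a,b]$, with $a\le0$ and $b\ge1$.

Suppose $a<0$. Then $d:N_{a+1}\to N_a$ is onto over $Q$. Choose a surjection $\epsilon:F\to N_a$ with $F$ finite free over $C_0$, a regular $s\in R$, and $h:F\to N_{a+1}$ with $dh=s\epsilon$. The pair $(h,\epsilon)$ is a chain map to $N$ from the complex $F\xrightarrow{s}F$ in degrees $a+1,a$. Its cone agrees with $N$ over $Q$, and the last differential of the cone is onto $N_a$. Replace that differential by its kernel, which is projective over $R$. This changes the range of degrees to $[a+1,\max(b,a+2)]$. By repetition we reach $[0,b]$.

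The complex $\Hom_R(N,R)$ again consists of $C_0$-modules that are finite projective over $R$. It lies in degrees $[-b,0]$. Over $Q$ its homology is concentrated in degree zero, because $V$ is projective. The same procedure shortens it to $[-1,0]$. Dualizing back gives a map $N_1\to N_0$ that is injective over $Q$, with cokernel $V$. It is injective over $R$ as well, and we take $M$ to be its cokernel.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{realize}]
Take $M$ from the lemma. Choose $h_1,\ldots,h_n\in\mathfrak a$ generating $\mathfrak a/\mathfrak a^2$. After multiplying them by a regular element, we may assume $h_i\in P$ and $h_iM=0$. Choose monic polynomials $f_i(t_i)$ of positive degree killing $M$. They lie in $\mathfrak a$, since $V$ is faithful over $L$. Replace them by powers so that $f_i\in\mathfrak a^2$ and $\deg f_i$ exceeds the total degree of $h_i$. Put
\[
 C=P/(f_1+h_1,\ldots,f_n+h_n).
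\]
The leading forms of the relations are pure powers of the distinct variables, so $C$ is finite free over $R$. The module $M$ is a $C$-module. The ideal $\mathfrak aC_Q$ equals its square and is therefore generated by an idempotent $e$. Thus $C_Q=L\times eC_Q$.

Choose a regular $s\in R$ such that $g=se$ lies in $C$ and kills $M$. Choose $m\in M$ whose image in $V$ has zero annihilator in $L$. Give $C\oplus M$ the ring structure in which $M$ is an ideal of square zero. Since $gM=0$, the submodule $C\cdot(g,m)$ is an ideal. Define
\[
 S=(C\oplus M)/C\cdot(g,m).
\]
If $c(g,m)=0$, then $c$ vanishes in $eC_Q$ by the first coordinate and in $L$ by the second. Hence
\[
 0\longrightarrow C\longrightarrow C\oplus M\longrightarrow S\longrightarrow0
\]
is exact, and $\pd_RS\le1$. The ring $S_Q$ maps onto $L$, so $R\to S$ is injective.

Finally $e(g,m)=(se,0)$ over $Q$, so $\mathfrak aS_Q=0$. Thus $P\to S_Q$ induces a map from $T$ to the image of $S$ in $S_Q$. Every functional $S\to R$ factors through that image, and so restricts to a functional on $T$ with the same value at $1$.
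\end{proof}

\begin{corollary}\label{reduced}
Under the hypotheses of Theorem A, condition \textup{(ii)} implies that $R$ is reduced.
\end{corollary}
\begin{proof}
Suppose that $R$ is not reduced. We first find a regular $a\in\m$ and $\eta\notin aR$ with $\eta^2=0$ and $p\eta\in aR$. If $p$ kills a nonzero nilpotent, it kills a nonzero $\eta$ of square zero. By Krull intersection, a high power of a regular element of $\m$ will serve as $a$.

Otherwise the ideal $\mathfrak t$ of $p$-power torsion meets the nilradical trivially. An associated prime containing $p$ is the annihilator of an element $y\in\mathfrak t$ with $y^2\ne0$, so it does not contain $\m\mathfrak t$. The other associated primes contain $\mathfrak t$. Choose $b\in\m\mathfrak t$ outside the primes of the first kind. Then $a=p+b$ is regular and acts as $p$ on the nilradical. Divide a nonzero element of square zero by the highest possible power of $a$ to get $\eta$.

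Put $q=\eta/a$, $T=R[q]$, $P=R[t]$ and $\mathfrak a=(t-q)$, so that $L=Q$. The polynomial $f=(t-q)^p=t^p-pq\,t^{p-1}$ belongs to $P$. The module $P/(f)$ is free over $R$ and supported on $V(t)=\Spec T$. Over $Q$ it has a filtration with $p$ quotients equal to $L$. Proposition~\ref{realize} applies to $V=L^{\oplus p}$, and (ii) shows that $T$ splits. A retraction of $T\subseteq Q$ becomes the identity over $Q$. This forces $q\in R$, a contradiction.
\end{proof}

\section{Roots and universal homeomorphisms}\label{roots}
The rings in this section need not be Noetherian. A ring is \emph{absolutely weakly normal} if each of the following problems has a unique solution $u$ in it.
\begin{align}
 &\text{Given }b^3=c^2,&&\text{solve }u^2=b,\quad u^3=c.\label{cusp}\\
 &\text{Given a prime }\ell\text{ and }b^\ell=\ell^\ell c,&&\text{solve }\ell u=b,\quad u^\ell=c.\label{root}
\end{align}
Such a ring is a final object in the category of universal homeomorphisms out of it \cite[Section~0EUK]{Stacks}. In other words, every universal homeomorphism out of it has a ring retraction. The next result is in the spirit of arc descent for perfectoid rings \cite[Section~8]{BS}. We give a direct proof.

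\begin{proposition}\label{awn}
Let $A$ be a reduced $\ZZ_{(p)}$-algebra in which every monic polynomial of positive degree has a root. Its $p$-adic completion $\widehat A$ is absolutely weakly normal.
\end{proposition}
\begin{proof}
Problem \eqref{root} is trivial for $\ell\ne p$, so we take $\ell=p$ throughout. Recall that $\widehat A$ is $p$-adically complete and that $\widehat A/p^N\widehat A=A/p^NA$.

\emph{Solutions of \eqref{root} in $A$.}
The universal ring for the data is $\ZZ[p\theta,\theta^p]\subseteq\ZZ[\theta]$. Put $q=p^p$. Since $q$ divides $\binom qj$ when $p\nmid j$, the polynomial $f=(U-\theta)^q$ has coefficients in the universal ring. The elements $pU-p\theta$ and $U^p-\theta^p$ are nilpotent in the subring $\ZZ[p\theta,\theta^p][U]/(f)$ of $\ZZ[\theta,U]/(f)$. As $A$ is reduced, a root in $A$ of the image of $f$ solves \eqref{root}.

It follows by induction on $N$ that $x^p\in p^{pN}A$ implies $x\in p^NA$. Indeed, $x=pu$ with $u^p\in p^{p(N-1)}A$. Iterating and passing to the completion gives
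\begin{equation}\label{estimate}
 x\in\widehat A,\quad x^q\in p^{qN}\widehat A
 \quad\Longrightarrow\quad x\in p^N\widehat A
\end{equation}
for every power $q$ of $p$.

\emph{Approximate solutions.}
We show that both problems, with data in $\widehat A$, can be solved modulo $p^N$. For \eqref{root}, choose $b_0,c_0\in A$ congruent to $b,c$ modulo $p^{N+p}$. Changing $c_0$ by a multiple of $p^N$ gives $b_0^p=p^pc_0$, and the first step applies.

For \eqref{cusp}, the universal ring is $\ZZ[\theta^2,\theta^3]$. Put $r=p^{N+1}$ and
\[
 f=(U-\theta)^{r-1}\bigl(U-(1-r)\theta\bigr).
\]
The roots have sum zero, so $f$ has coefficients in the universal ring. Let $D=\ZZ[\theta^2,\theta^3][U]/(f)\subseteq\ZZ[\theta,U]/(f)$. For $j=2,3$ the element $v=U^j-\theta^j$ of $D$ satisfies
\[
 v^{r-1}\bigl(v-((1-r)^j-1)\theta^j\bigr)=0,
\]
because the left side is a multiple of $f$. Thus $v^r\in rv^{r-1}D$. For a large power $q$ of $p$ we obtain $v^q\in r^{q-r+1}D\subseteq p^{qN}D$. Lift the image of $f$ over $A/p^{qN}A$ to a monic polynomial over $A$, and let $u$ be a root. This gives a map $D\to A/p^{qN}A$, so $(u^2-b)^q$ and $(u^3-c)^q$ lie in $p^{qN}\widehat A$. By \eqref{estimate}, $u$ is a solution modulo $p^N$.

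\emph{Convergence.}
Let $u,u'$ solve the same problem modulo $p^N$. The binomial formula gives $(u-u')^3\equiv0$ for \eqref{cusp}, and $(u-u')^p\equiv0$ for \eqref{root}. In either case \eqref{estimate} puts $u-u'$ in $p^{\lfloor N/p^2\rfloor}\widehat A$. Hence the approximate solutions converge to a solution, and that solution is unique.
\end{proof}

\section{Perfect classes from weights}\label{perfect}
Let $C$ be a Noetherian ring of finite dimension and put $X=\Spec C$. Let $Z\subseteq\Aff^n_X$ be a closed subset contained in the union of finitely many sections $\sigma_1,\ldots,\sigma_m$. Write $Z_j=Z\cap\sigma_j(X)$, and let $\pi$ denote the projection to $X$. Every point of the fiber $Z_x$ has residue field $\kappa(x)$.

Over $\Spec\OO_{X,x}$, each $Z_j$ is empty or has a single closed point. Two of them with different closed points are disjoint. Thus $Z$ decomposes over $\OO_{X,x}$ into connected components indexed by the points $z\in Z_x$. A perfect complex $N$ supported on $Z$ decomposes accordingly. We write $\chi_z(N)$ for the rank over $\OO_{X,x}$ of the summand indexed by $z$.

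\begin{proposition}\label{class}
Let $w:\pi_*\QQ_Z\to\QQ_X$ be a map of Zariski sheaves, and let $w(z)$ be the value of its stalk at $x$ on the indicator of $z\in Z_x$. There are an $X$-morphism $\varphi:\Aff^n_X\to\Aff^{n'}_X$ that is injective on $Z$, an integer $\mu\ge1$, and a perfect complex $N$ supported on $\varphi(Z)$ such that
\[
 \chi_{\varphi(z)}(N)=\mu\,w(z)\qquad\text{for all }z\in Z.
\]
\end{proposition}

\subsection{Contracting infinitesimal neighborhoods}
For $z\in Z_x$ let $\m_z$ be the corresponding maximal ideal of $\OO_{X,x}[t]$, where $t=(t_1,\ldots,t_n)$.

\begin{lemma}\label{contract}
For every $l\ge1$ there is an $X$-morphism $\Aff^n_X\to\Aff^{n'}_X$, injective on $Z$, whose coordinates lie in $\OO_{X,x}+\m_z^l$ for all $x\in X$ and $z\in Z_x$.
\end{lemma}
\begin{proof}
Let $I$ be an ideal defining $Z$ and put $B=C[t]/I^l$. Take distinct points $z_0,z_1$ in one fiber $Z_y$. By the decomposition above, an idempotent $e\in B[1/h]$ separates them, for some $h\in C$ not vanishing at $y$. Choose $i$ and $g_0\in C[t]$ with image $h^ie$ in $B[1/h]$, and put $g=h^lg_0$.

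Then $g$ separates $z_0$ and $z_1$. Let $z\in Z_x$ be arbitrary. If $h$ vanishes at $x$, then $g\in\m_z^l$. Otherwise $e$ is $0$ or $1$ in the local ring $B_z$, so $g$ is congruent to $0$ or $h^{l+i}$ modulo $\m_z^l$.

Each such $g$ separates an open set of pairs in the complement of the diagonal of $Z\times_XZ$. That complement is quasi-compact, so finitely many of them separate all pairs. Use these as coordinates.
\end{proof}

The image of $Z$ is closed, homeomorphic to $Z$, and contained in the images of the sections. We can therefore iterate the lemma and obtain a tower
\[
 \Aff^n_X=\Aff^{n_1}_X\xrightarrow{\varphi_1}\Aff^{n_2}_X
 \xrightarrow{\varphi_2}\Aff^{n_3}_X\longrightarrow\cdots
\]
in which $\varphi_l$ has the stated property for the exponent $l$. We identify $Z$ with its image at each level. For a closed subset $W\subseteq Z$, and for $U$ open in $X$ or in some $\Spec\OO_{X,x}$, put
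\[
 \mathcal F_W(U)=\colim_l K(\Aff^{n_l}_U\on W_U)_{\QQ}.
\]
The transition maps are the pushforwards provided by (P1).

We use localization, Mayer--Vietoris and continuity for $K$-theory with supports \cite[Theorems~7.2, 7.4 and~8.1]{TT}. They pass to $\mathcal F_W$. We also use that a presheaf of spectra with the Mayer--Vietoris property on a finite-dimensional Noetherian scheme agrees with its Zariski hypercohomology \cite{BG,TT}. In particular it vanishes if its stalks do.

\begin{lemma}\label{push}
If $W\subseteq Z_j$ is closed, then $\pi_*:\mathcal F_W(U)\to K(U\on\pi(W)_U)_{\QQ}$ is an equivalence.
\end{lemma}
\begin{proof}
It suffices to treat $U=\Spec\OO$ with $\OO=\OO_{X,x}$. By induction on $\dim\OO$, the map is an equivalence on the punctured spectrum. By localization it remains to treat supports in the closed fiber. If $W$ has no point over $x$ there is nothing to prove. Otherwise it has exactly one point $z$ there, and the map in question is
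\[
 \colim_lK_i(\Aff^{n_l}_{\OO}\on z)_{\QQ}\longrightarrow K_i(\OO\on x)_{\QQ}.
\]
Pushforward along $\sigma_j$ is a right inverse. We prove injectivity.

At a given level, let $\mathcal C_s$ be the full subcategory of $D^b(\operatorname{mod}\OO[t]/\m_z^s)$ consisting of complexes perfect over $\OO$. We regard it as a stable $\infty$-category. By (P1) and (P2), the colimit of the $\mathcal C_s$ is the category of perfect complexes supported at $z$. Since $K$-theory commutes with filtered colimits \cite{BGT}, a given class $\alpha$ comes from $K_i(\mathcal C_s)_{\QQ}$ for some $s$. Pushforward along the tower preserves this property with the same $s$. We may thus assume that $\alpha$ lives at a level $l\ge s$.

The coordinates of $\varphi_l$ are congruent modulo $\m_z^s$ to elements of $\OO$. These elements define a section $\tau$ of $\Aff^{n_{l+1}}_{\OO}$, and $\varphi_l=\tau\pi$ on $\Spec\OO[t]/\m_z^s$. Hence $\varphi_{l*}\alpha=\tau_*\pi_*\alpha$. If $\pi_*\alpha=0$, then $\alpha$ vanishes in the colimit.
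\end{proof}

\begin{proof}[Proof of Proposition~\ref{class}]
For nonempty $H\subseteq\{1,\ldots,m\}$ put $Z_H=\bigcap_{j\in H}Z_j$ and $X_H=\pi(Z_H)$. Restriction to the closed sets $Z_H\simeq X_H$ gives an equivalence
\[
 \pi_*\QQ_Z\simeq\operatorname*{holim}_H\QQ_{X_H}.
\]
Indeed, the stalk of the right side at $x$ is the cochain complex of a disjoint union of simplices, one for each $z\in Z_x$, with vertex set $\{j:z\in Z_j\}$.

Regard $\mathcal K:U\mapsto K(U)_{\QQ}$ as an object of the derived category of sheaves of $\QQ$-vector spaces on $X$. By localization, $K(X\on X_H)_{\QQ}=\RHom(\QQ_{X_H},\mathcal K)$. Mayer--Vietoris for the supports $Z_j$ and Lemma~\ref{push} now give
\begin{equation}\label{duality}
 \begin{aligned}
 \mathcal F_Z(X)&\simeq\operatorname*{hocolim}_H\mathcal F_{Z_H}(X)\\
 &\simeq\operatorname*{hocolim}_H\RHom(\QQ_{X_H},\mathcal K)
 \simeq\RHom(\pi_*\QQ_Z,\mathcal K).
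 \end{aligned}
\end{equation}
The diagrams here are finite, and the equivalences commute with localization on $X$.

Over $\OO_{X,x}$ each diagram is a direct sum indexed by $z\in Z_x$. On the summand for $z$, evaluation at the indicator of $z$ is induced by the maps $\QQ_X\to\QQ_{X_H}$, that is, by forgetting supports. Consequently the morphism $\pi_*\QQ_Z\to\mathcal K$ attached to a perfect complex $N$ sends that indicator to $\chi_z(N)\in K_0(\OO_{X,x})_{\QQ}=\QQ$.

Compose $w$ with the unit $\QQ_X\to\mathcal K$. By \eqref{duality} the composite is represented by an element of $K_0(\Aff^{n_l}_X\on Z)_{\QQ}$ for some $l$. A positive multiple of this element is the class of a perfect complex $N$. Take $\varphi=\varphi_{l-1}\cdots\varphi_1$.
\end{proof}

\subsection{The splitting criterion}
\begin{proof}[Proof of Theorem A]
The implication (i)$\Rightarrow$(ii) is trivial, and (iii)$\Rightarrow$(i) follows from Lemma~\ref{norm}. Assume (ii). By Corollary~\ref{reduced}, $Q$ is a product of fields.

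Call a module-finite $R$-algebra $B$ \emph{effective} if, for some presentation $B=P/I$, there is a $P_Q$-module $V$ of finite length such that $V$ is supported on $\Spec B_Q$, $V$ is faithful over $Q$, and $[V]$ extends to $K_0(P\on\Spec B)$.

\emph{Effective algebras split.}
Replace $V$ by its semisimplification and let $\mathfrak a$ be its annihilator. This is a finite intersection of maximal ideals of $P_Q$ containing $I$. By the Chinese remainder theorem, $\mathfrak a/\mathfrak a^2$ is generated by $n$ elements, where $n$ is the number of variables of $P$. The ring $L=P_Q/\mathfrak a$ is a product of fields, so $V$ contains a copy of $L$. Proposition~\ref{realize} and (ii) give $J(B/R)=R$.

\emph{Two operations.}
If $B$ is effective, so is $B_{\mathrm{red}}$, since the definition involves only the closed set $V(I)$. So is $B[u]/(f)$ for any monic $f$ of positive degree. To see this, lift $f$ to a monic $\tilde f\in P[u]$ and tensor over $P$ with the finite free algebra $P[u]/(\tilde f)$.

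\emph{An effective algebra from a weight.}
Let $T$ have a weight $w$ of degree $r$. Choose algebra generators $\theta_1,\ldots,\theta_n$ and monic equations for them over $R$. Let $C$ be a nonzero finite free $R$-algebra over which these equations split into linear factors. Then $Z=\Spec(T\otimes_RC)\subseteq\Aff^n_C$ is contained in finitely many sections over $X=\Spec C$.

Let $e$ be an idempotent on $\pi^{-1}(U)$, for $U\subseteq X$ open. Its weight over $\OO_{X,x}$ is unchanged by generization of $x$, and is thus a locally constant function on $U$. By additivity, $w$ defines a map $\pi_*\QQ_Z\to\QQ_X$ with $w(z)\ge0$ and $\sum_{z\in Z_x}w(z)=r$.

Take $\varphi$, $\mu$ and $N$ from Proposition~\ref{class}. Let $B\subseteq T\otimes_RC$ be the $C$-subalgebra generated by the coordinates of $\varphi$. The inclusion is finite, bijective on spectra and trivial on residue fields, so it is a universal homeomorphism. The complex $N$ is supported on $\Spec B$ and is perfect over $C$, hence over $R$. Write the coordinate ring of $\Aff^{n'}_C$ as a quotient of a polynomial ring $P$ over $R$. By (P1), $N$ is perfect over $P$, and
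\[
 [N_Q]=\sum_z\mu\,w(z)\,\operatorname{length}(\OO_{X,\pi(z)})\,[\kappa(z)].
\]
Here $z$ runs over the points of $Z\simeq\Spec B$ above the minimal primes of $R$. The coefficients are nonnegative, and above each minimal prime at least one is positive. Thus $B$ is effective.

\emph{The retraction.}
Put $A_0=B$, and obtain $A_{i+1}$ from $A_i$ by freely adjoining one root of every monic polynomial of positive degree. Let $A=(\bigcup_iA_i)_{\mathrm{red}}$. By the two operations above, $A$ is a filtered colimit of effective algebras. All of them split, so $E\to E\otimes_RA$ is injective. The module $E$ is a union of submodules killed by powers of $p$. Hence $E\otimes_RA=E\otimes_R\widehat A$ for the $p$-adic completion $\widehat A$.

By Proposition~\ref{awn}, the universal homeomorphism
\[
 \widehat A\longrightarrow\widehat A\otimes_B(T\otimes_RC)
\]
has a ring retraction. This gives an $R$-algebra map $T\to\widehat A$. Therefore $E\to E\otimes_RT$ is injective, and $T$ splits. This proves (iii).

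Finally, (iii) and Lemma~\ref{norm}(i) show that every module-finite universal homeomorphism $R\to T$ splits. If $T\subseteq Q$, this forces $T=R$, so $R$ is weakly normal. If $p=0$ in $R$, it applies to every module-finite subalgebra of $R^{1/p}$, so $R$ is $F$-pure.
\end{proof}

\section{Curves and Gorenstein rings}\label{applications}
\subsection{Dimension one}
We use two sufficient conditions from \cite[Theorems A and B]{V26}. A weakly normal one-dimensional Gorenstein local ring of positive residue characteristic has $\K$. A complete seminormal one-dimensional local ring has $\K$ if the residue fields of its normalization at the maximal ideals are separable over $k$.

\begin{proof}[Proof of Theorem B]
The Gorenstein assertion follows from the first condition and Theorem A.

Suppose that $R$ is seminormal, with normalization $V$. We recall its structure, as in \cite[Lemma~4.3]{V26}. Let $V_0\subseteq V$ be module-finite over $R$. All high powers of an element of the Jacobson radical of $V_0$ lie in $R$, so the element itself lies in $R$ by seminormality. Thus $\m V\subseteq R$. It follows that $V$ is module-finite and has Jacobson radical $\m$. Write $V/\m=\prod_ik_i$, a product of fields. Then $R$ is the inverse image of $k$ in $V$.

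The completion $\widehat R$ is likewise the inverse image of $k$ in the product of discrete valuation rings $V\otimes_R\widehat R$. It is seminormal, since an element of $\prod_ik_i$ whose square and cube lie in $k$ belongs to $k$. If all $k_i/k$ are separable, then $\widehat R$ has $\K$, and so does $R$ by faithful flatness.

Conversely, let $R$ have $\K$. By Theorem A it is weakly normal, hence seminormal. Suppose some $k_i/k$ is inseparable. Choose a finite field extension $k'/k$ such that $(\prod_ik_i)\otimes_kk'$ has nonzero nilradical $\mathfrak r$. Lifting minimal polynomials successively gives a finite free local $R$-algebra $R'$ with $R'/\m R'=k'$.

We claim that $R'$ has $\K$. Choose an $R$-linear $\tau:R'\to R$ with $\tau(1)=1$. It generates $\Hom_R(R',R)$ freely over $R'$, as one checks modulo $\m$. For any $R'$-module $S$, every $R$-linear functional on $S$ is therefore $\tau\psi$ with $\psi\in\Hom_{R'}(S,R')$. So $J(S/R')\subseteq\m R'$ implies $J(S/R)\subseteq\m$. Finite projective dimension over $R'$ implies the same over $R$, and the claim follows.

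By Theorem A, $R'$ is weakly normal. But the inverse image of $k'+\mathfrak r$ in $V\otimes_RR'$ is a proper module-finite extension of $R'$ inside $Q(R')$. It is local with residue field $k'$ and agrees with $R'$ at the minimal primes. It is thus a universal homeomorphism, a contradiction.
\end{proof}

\begin{example}[Three curves]\label{curves}
The cusp $\mathbf F_p[[t^2,t^3]]$ fails $\K$ for every $p$. So does $\ZZ_p[z]/(z(z-p^N))$ for $N\ge2$, since it contains the square and cube of $z/p$ but not $z/p$. For odd $p$ this family was left undecided in \cite[Example~4.7]{V26}.

Let $k'/k$ be a purely inseparable extension of degree $p$, and let $R$ be the inverse image of the diagonal $k$ under $k[[s]]\times k'[[t]]\to k\times k'$. The two residues of a fraction are equal as soon as their $p$th powers are. Hence $q\in Q$ and $q^p\in R$ imply $q\in R$, which for these curves is weak normality \cite[Lemma~2.3]{V26}. By Theorem B, $R$ fails $\K$.
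\end{example}

\subsection{The splitting prime}
To apply Theorem A in higher dimension we must extend algebras from a localization.

\begin{lemma}\label{spread}
Let $W$ be a multiplicative set of regular elements in a Noetherian ring $A$. Let $T_1$ be a module-finite $A_W$-algebra with integral norm that embeds in $T_1\otimes_AQ(A)$. There is a module-finite $A$-subalgebra $T\subseteq T_1$ with integral norm and $T_W=T_1$.
\end{lemma}
\begin{proof}
Choose module generators $1,s_1,\ldots,s_a$ of $T_1$. For sufficiently divisible $v\in W$, the module $T=A+\sum_iAvs_i$ is a subalgebra. Its norm form is $D(\lambda_0,v\lambda_1,\ldots,v\lambda_a)$. Every coefficient except that of $\lambda_0^r$, which is $1$, has been multiplied by a positive power of $v$. They all lie in $A$ when $v$ is sufficiently divisible.
\end{proof}

The next proof adapts the method of killing a local cohomology class by roots of an additive polynomial \cite{HL}. Here the resulting algebra must also have integral norm.

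\begin{proof}[Proof of Theorem C]
Suppose that $R$ is $F$-pure and $\operatorname{ht}\mathcal P\le1$. Let $R\subseteq S$ be module-finite of finite projective dimension. Every $\phi:F_*^eR\to R$ preserves $J(S/R)$ \cite[Lemma~5.1]{V26}. So this ideal is $R$ or is contained in $\mathcal P$. The ring $R_{\mathcal P}$ is a field or an $F$-pure Gorenstein curve. In the second case it is weakly normal \cite[Corollary~2.4]{V26}. In both cases it has $\K$, so $J(S/R)\not\subseteq\mathcal P$ and $S$ splits.

Conversely, let $R$ have $\K$. It is $F$-pure by Theorem A. Suppose that $h=\operatorname{ht}\mathcal P\ge2$. The minimal primes of the reduced ring $R$ are annihilator ideals, so they are preserved by all the maps $\phi$ and lie in $\mathcal P$. Thus the elements outside $\mathcal P$ are regular.

Put $B=R_{\mathcal P}$, with maximal ideal $\mathfrak n$ and a system of parameters $x_1,\ldots,x_h$. Let $y_i=\prod_{j\ne i}x_j$. The injective hull of $B/\mathfrak n$ is
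\[
 H^h_{\mathfrak n}(B)=B[1/x_1\cdots x_h]\Big/\sum_iB[1/y_i].
\]
Let $\eta=[\alpha]$ generate its socle. For $z\in\mathfrak n$, the map $B\to F_*B$ sending $1$ to $F_*z$ does not split, because every map $F_*B\to B$ preserves $\mathfrak n$. It therefore kills $\eta$ after tensoring with the injective hull, which means $z[\alpha^p]=0$. Hence $[\alpha^p]=c\eta$ for some $c\in B$. With $g(u)=u^p-cu$ we have
\[
 g(\alpha)=\beta_1+\cdots+\beta_h,\qquad\beta_i\in B[1/y_i].
\]

For $i\ge3$ and large $l$, the equation $g(\gamma_i)=\beta_i$ is a monic equation over $B$ for $y_i^l\gamma_i$. Adjoin these elements freely to obtain a finite free $B$-algebra $B'$, with $\gamma_i\in B'[1/y_i]$. Then $\alpha'=\alpha-\sum_{i\ge3}\gamma_i$ satisfies $g(\alpha')=\beta_1+\beta_2$. Put
\[
 L=Q(B')[\gamma_1]/(g(\gamma_1)-\beta_1),\qquad\gamma_2=\alpha'-\gamma_1,
\]
so that $g(\gamma_2)=\beta_2$. Let $y=x_3\cdots x_h$, with $y=1$ if $h=2$. For large $l$ the ring
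\[
 T_1=B'[1/y][\,y_1^l\gamma_1,\ y_2^l\gamma_2\,]\subseteq L
\]
is module-finite over $B'[1/y]$, and $T_1[1/y_i]=B'[1/y_i][\gamma_i]$ for $i=1,2$. These two localizations are free of rank $p$. The coefficients of the norm form of $T_1$ therefore lie in
\[
 B'[1/x_2y]\cap B'[1/x_1y]=B'[1/y],
\]
where the equality holds because $x_1,x_2$ is a regular sequence on $B'$.

Lemma~\ref{spread} gives a module-finite $B'$-algebra $T_2$ with integral norm and $T_2[1/y]=T_1$. By transitivity of norms, $T_2$ has integral norm over $B$. We have $\gamma_i\in T_2[1/y_i]$ for all $i$, and $\alpha=\sum_i\gamma_i$. So $\eta$ vanishes in $H^h_{\mathfrak n}(T_2)$, and $T_2$ does not split over $B$. A second application of Lemma~\ref{spread} gives a module-finite $R$-algebra $T$ with integral norm and $T_{\mathcal P}=T_2$. It is weighted and does not split, contrary to Theorem A.
\end{proof}

\begin{example}[Normal crossings]
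Let $k$ be an $F$-finite field of characteristic $p$ and $R=k[[x_1,\ldots,x_d]]/(x_1\cdots x_s)$, with $2\le s\le d$. This ring is $F$-pure. Its splitting prime contains the sum $(x_1,\ldots,x_s)$ of the minimal primes, which has height $s-1$. Thus $R$ fails $\K$ for every $s\ge3$, whereas it has $\K$ for $s=2$ by \cite[Theorem~5.3]{V26}.
\end{example}

\section{Domains over a normal base}\label{normal}
Over a normal domain, a change in codimension two does not affect linear functionals. We use this freedom to make the projective dimension finite.

\begin{proof}[Proof of Theorem D]
We may assume that $R$ is not a field. The $T$-module $T^*=\Hom_R(T,R)$ is torsion-free of rank one, so it is isomorphic to an ideal $\mathfrak d\subseteq T$. The fraction field of $T$ has a nontrivial discrete valuation, so some $c\in T$ is not a square in it. Form the domain
\[
 T'=T\oplus\mathfrak d\sqrt c.
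\]
The inclusion and the projection give $J(T'/R)=J(T/R)$. As an $R$-module $T'\simeq T\oplus T^*$, so its determinant is trivial in the divisor class group.

By normality, $N=T'/R$ is torsion-free. Bourbaki's theorem \cite[Chapter~VII, \S4.9]{Bourbaki} gives an exact sequence
\[
 0\longrightarrow F\longrightarrow N\longrightarrow\mathfrak c\longrightarrow0
\]
with $F$ free and $\mathfrak c$ a nonzero ideal. Since the determinant is trivial, $\mathfrak c^{**}$ is principal. After dividing by its generator, we may assume that $\mathfrak c$ lies in no prime of height one. If $\mathfrak c=R$, then $T'$ is free and we take $S=T'$. Otherwise choose a regular sequence $a,b$ in $\mathfrak c$, with lifts $n_a,n_b\in N$. Put $I=(a,b)$ and
\[
 M=I^2F+I^3n_a+I^3n_b\subseteq N.
\]

The image of $M$ in $\mathfrak c$ is $I^4$. If $ua+vb=0$ with $u,v\in I^3$, then $(u,v)=(db,-da)$ for some $d\in R$. Since $\operatorname{gr}_IR$ is a polynomial ring over $R/I$ in the classes of $a$ and $b$, we have $d\in I^2$. Hence $un_a+vn_b=d(bn_a-an_b)\in I^2F$. We obtain an exact sequence
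\[
 0\longrightarrow I^2F\longrightarrow M\longrightarrow I^4\longrightarrow0.
\]
The positive powers of $I$ have projective dimension one, so $\pd_RM\le1$. Also $IN\subseteq F+Rn_a+Rn_b$, which gives $I^4N\subseteq M\subseteq I^2N$.

Let $S$ be the inverse image of $M$ in $T'$. Then $\pd_RS\le1$ and
\[
 R+I^4T'\subseteq S\subseteq R+I^2T'.
\]
Any $R$-submodule between these bounds is a subring, because $(I^2T')^2\subseteq I^4T'$. So $S$ is a domain. The ideal $I^4$ has grade two and kills $T'/S$, so $\Ext^1_R(T'/S,R)=0$. Every functional on $S$ therefore extends to $T'$, and $J(S/R)=J(T/R)$.

Finally, every module-finite extension of $R$ maps onto a domain containing $R$, by lying over. If $R$ has $\K$, that domain splits by what we have proved, and hence so does the extension. The converse is immediate.
\end{proof}

\end{document}
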